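\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ELBO}{\operatorname{ELBO}}

\title{The limits of hyperparameter tuning in Gaussian process regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much can be gained by tuning the kernel of a Gaussian process prior. In the white noise model, the best rate that a hierarchical, empirical or variational Bayes procedure can reach with $e^H$ Gaussian priors is governed by a nonlinear Kolmogorov width. For Lipschitz generalised additive functions of $d$ variables this rate is exactly $\max\{n^{-1/3},\min\{n^{-1/(2+d)},1/H\}\}$. In particular, every Gaussian process prior suffers the full curse of dimensionality, which answers a question of Giordano, Ray and Schmidt-Hieber, and tuning does not improve the rate until $H$ exceeds $n^{1/(2+d)}$. The lower bound extends to regression with arbitrary design and to continuous hyperparameters. We also treat higher smoothness and Besov bodies.
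\end{abstract}

\section{Introduction}

A basic question in Bayesian nonparametrics is how much hidden structure a Gaussian process (GP) prior can discover. For a fixed kernel the posterior mean is linear in the data, and linear estimators are suboptimal over many natural function classes. In applications, however, the kernel is rarely fixed. It depends on hyperparameters, ranging from a single lengthscale to the weights of a neural network \citep{wilson2016}, which are given a prior or are fitted to the data. The resulting procedures are nonlinear, so lower bounds for linear estimators do not apply to them.

A standard test case is the class of generalised additive functions
\begin{equation}\label{e:gam}
f(t)=h\big(g_1(t_1)+\dots+g_d(t_d)\big),\qquad t\in[0,1]^d,
\end{equation}
with $h,g_1,\dots,g_d$ Lipschitz. The minimax rate is $n^{-1/3}$ in every dimension, and deep GP priors attain it up to logarithms \citep{finocchio2023}. \citet{giordano2022} proved that no fixed centred GP prior contracts faster than $n^{-(2+d)/(4+4d)}$. This bound never exceeds $n^{-1/4}$ in order. For Gaussian wavelet series they obtained the much stronger bound $n^{-1/(2+d)}$. In their Section~3 they ask whether all GPs suffer from a curse of dimensionality, and conjecture that their bounds persist in regression with non-uniform design and heteroscedastic noise. They also point out that their results do not cover features learned from the data.

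In this paper we answer the question, prove the conjecture, and determine the effect of learning the kernel. Our starting point is an idea of \citet{nieman2025}. They regard a finite family of GP priors as one mixture prior, and hyperparameter selection by the evidence lower bound (ELBO) as a Kullback-Leibler projection of the mixture posterior. Under regularity conditions they show that the tuned posterior then does as well as the best member of the family, as long as the logarithm of the family's size is small compared with $n$ times the squared rate. We show that this oracle principle has a converse for arbitrary Gaussian priors: the tuned posterior does no better than the best member. Finding the optimal rate thereby becomes a problem in approximation theory. For the class \eqref{e:gam} and families of $e^H$ priors its solution is
\begin{equation}\label{e:headline}
\max\Big\{n^{-1/3},\ \min\big\{n^{-1/(2+d)},\,1/H\big\}\Big\}.
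\end{equation}
Thus the first $n^{1/(2+d)}$ bits of information about the kernel do not improve the rate at all, and the minimax rate needs order $n^{1/3}$ bits.

\paragraph{Related literature.}
Upper bounds for compositional classes were obtained by model selection \citep{baraud2014}, neural networks \citep{schmidt2020} and deep GPs \citep{finocchio2023,castillo2024}. On the negative side, \citet{suzuki2021} bound the risk of linear estimators for compositions with affine maps, and \citet{agapiou2024} show that a fixed GP prior cannot beat the linear minimax rate of \citet{donoho1998} over Besov bodies. The lower bounds for tuned priors that we know of concern specific constructions. Examples are the three hierarchical GPs in \citet{rockova2021} and the Whittle-Mat\'ern priors with random smoothness in \citet{abraham2023}. General oracle rates for empirical and hierarchical Bayes, and conditions for their sharpness, are due to \citet{rousseau2017}.

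The widths we use were introduced by \citet{temlyakov1998}; see also \citet{petrova2022}. High-frequency ridge sinusoids were used by \citet{barron1993} to bound linear widths from below, and for a single prior they would suffice here as well. They do not suffice for families of priors, since a few hyperparameters can learn a ridge direction. We replace them by sinusoids with a random phase on every cell of each coordinate. These are random tensors, whose concentration is studied in \citet{vershynin2020}.

\paragraph{Contributions.} Our results are as follows.
\begin{itemize}[label=--]
\item We prove a reverse oracle inequality for every data-driven mixture or selection of Gaussian posteriors. Together with an upper bound for ELBO maximisation, it expresses the optimal rate through a nonlinear width.
\item We obtain \eqref{e:headline}, without logarithmic factors, and its analogue for H\"older exponents at most one. For all other exponents we find the optimal power of $n$ when $H=n^{o(1)}$.
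\item We extend the lower bound to regression with arbitrary design and heteroscedastic noise. There it covers continuously parametrised kernels and arbitrary hyper-priors.
\item We find the exact trade-off between $H$ and the rate over Besov bodies.
\end{itemize}

\paragraph{Organization of the paper.}
Section~\ref{s:setting} describes the procedures under study. Section~\ref{s:oracle} contains the general bounds, and Section~\ref{s:ex} evaluates them for concrete classes. Proofs and technical lemmas are in the appendix.

\section{Tuned Gaussian process posteriors}\label{s:setting}

Let $\|\cdot\|$ be the norm of $L^2=L^2([0,1]^d)$. Except in Section~\ref{s:reg} we work, like \citet{giordano2022}, in the white noise model
\[
Y=f_0+n^{-1/2}\xi,
\]
where $\xi$ is the isonormal process on $L^2$. Let $\Pi_\lambda$, $\lambda\in\Lambda$, be centred Gaussian measures on $L^2$ with covariance operators $K_\lambda$. They may depend on $n$ and are otherwise arbitrary. The posterior $\Pi_\lambda(\,\cdot\,|Y)$ is Gaussian with mean
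\[
\hat f_\lambda=A_\lambda Y,\qquad A_\lambda=nK_\lambda(I+nK_\lambda)^{-1}.
\]
The operator $A_\lambda$ is self-adjoint and of trace class, with eigenvalues in $[0,1)$.

We say that the family has \emph{budget} $H$ if $\log|\Lambda|\le H$. A \emph{tuned posterior} is a random measure
\begin{equation}\label{e:tuned}
\hat\Pi=\sum_{\lambda\in\Lambda}\hat w_\lambda Q_\lambda,
\end{equation}
where $(\hat w_\lambda)$ is any data-dependent probability vector and $Q_\lambda$ is any Gaussian measure, possibly degenerate, with mean $\hat f_\lambda$.

This covers the usual methods. A hyper-prior $\pi$ gives the mixture $\Pi=\sum_\lambda\pi(\lambda)\Pi_\lambda$, whose posterior $\Pi(\,\cdot\,|Y)$ has the form \eqref{e:tuned} with $\hat w_\lambda=\pi(\lambda|Y)$. Empirical Bayes, and any other selection rule, puts all weight on one $\lambda$. The variational posterior of \citet{titsias2009} with inducing variables $u$ is Gaussian, and its mean is the exact posterior mean for the Gaussian prior given by the law of $\E[f|u]$. So it is covered as well, with the choice of inducing variables counted in $\lambda$.

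For a class $\mathcal Q$ of probability measures on $L^2$, let $\tilde\Pi$ be a maximiser over $\mathcal Q$ of
\[
\ELBO(Q)=\int\log p_f(Y)\,dQ(f)-\KL(Q\|\Pi),
\]
where $p_f$ is the likelihood. Equivalently, $\tilde\Pi$ minimises $\KL(Q\|\Pi(\,\cdot\,|Y))$ over $\mathcal Q$. When $\mathcal Q$ is a union of classes $\mathcal Q_\lambda$, this is the selection rule of \citet{nieman2025}.

We measure the best performance over a class $\F\subset L^2$ by
\[
R_n(\F,H)^2=\inf\,\sup_{f_0\in\F}\E_{f_0}\int\|f-f_0\|^2\,d\hat\Pi(f).
\]
The infimum is over all families with budget $H$ and all tuned posteriors built on them. By Jensen's inequality $R_n(\F,H)$ is at least the minimax rate.

\section{Oracle rates for families of Gaussian priors}\label{s:oracle}

The oracle risk of a family at $f_0$ is defined by
\[
r(f_0)^2=\min_{\lambda\in\Lambda}\E_{f_0}\|\hat f_\lambda-f_0\|^2 .
\]
The first theorem says that tuning cannot improve on it unless the budget is of order $nr(f_0)^2$.

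\begin{theorem}\label{t:reverse}
Consider a family with budget $H$, let $f_0\in L^2$ and write $r=r(f_0)$.
\begin{enumerate}[label=(\roman*)]
\item Every tuned posterior satisfies, for all $\eta>0$,
\[
\E_{f_0}\int\|f-f_0\|^2d\hat\Pi(f)\ge\frac{r^2}2-\frac{2H}n,\qquad
\E_{f_0}\hat\Pi(\|f-f_0\|\le\eta r)\le4\eta+e^{H-nr^2/8}.
\]
\item For every hyper-prior, the mean $\bar f$ of the hierarchical posterior satisfies
\[
\E_{f_0}\|\bar f-f_0\|^2\ge\frac{r^2}3-\frac{2H}n .
\]
\end{enumerate}
\end{theorem}

Taking point masses for $Q_\lambda$ shows that (i) also applies to the estimator $\hat f_{\hat\lambda}$, for any data-driven $\hat\lambda$. Part (ii) needs a separate argument, because an average of poor estimators can be good. We use Stein's identity, as \citet{leung2006} did for upper bounds. The proof is in Section~\ref{p:reverse}.

For the matching upper bound we use a simple family. Let $V_\lambda$, $\lambda\in\Lambda$, be distinct subspaces of $L^2$ of the same dimension $m\ge1$. Let $K_\lambda$ be the orthogonal projection onto $V_\lambda$, and let $\pi$ be uniform.

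\begin{theorem}\label{t:elbo}
Suppose that this family has budget $H$. For every $\mathcal Q$, $f_0\in L^2$ and $\lambda\in\Lambda$,
\[
\E_{f_0}\int\|f-f_0\|^2d\tilde\Pi(f)\le2\dist(f_0,V_\lambda)^2+\frac{9m+16H+2\|f_0\|^2+4\Delta_\lambda}{n},
\]
where $\Delta_\lambda=\E_{f_0}\inf_{Q\in\mathcal Q}\KL(Q\|\Pi_\lambda(\,\cdot\,|Y))$. The hierarchical posterior satisfies the same bound with $\Delta_\lambda=0$.
\end{theorem}

Bounds of this form are classical for penalised least squares \citep{barron1999}. Our proof, in Section~\ref{p:elbo}, follows the variational argument of \citet{nieman2025} and allows $H$ to be of the same order as $n$ times the risk.

If $\mathcal Q_\lambda$ consists of the non-degenerate Gaussian measures on $V_\lambda$, then $\Delta_\lambda=0$. Since the priors are mutually singular, $\tilde\Pi$ is then the posterior $\Pi_\lambda(\,\cdot\,|Y)$ with the largest marginal likelihood. In particular it is a tuned posterior.

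The two theorems are linked by the nonlinear Kolmogorov width
\[
W_m(\F,H)=\inf_{(V_\lambda)}\ \sup_{f\in\F}\ \min_\lambda\dist(f,V_\lambda),
\]
where the infimum is over all collections of at most $e^H$ subspaces of dimension at most $m$.

\begin{theorem}\label{t:width}
Let $\F\subset L^2$ with $L=\sup_{f\in\F}\|f\|<\infty$, let $m\ge1$ and $H\ge0$, and put
\[
\delta=\min\big\{W_m(\F,H),\sqrt{m/n}\big\}.
\]
Every family with budget $H$ has $\sup_{f_0\in\F}r(f_0)\ge\delta/2$. Moreover,
\begin{equation}\label{e:sandwich}
\frac{\delta^2}8-\frac{2H}n\le R_n(\F,H)^2\le2W_m(\F,H)^2+\frac{9m+16H+2L^2}n .
\end{equation}
\end{theorem}

The proof is in Section~\ref{p:width}. We will use the lower bound under the condition
\begin{equation}\label{e:small}
H\le n\delta^2/144 .
\end{equation}
Then $R_n(\F,H)\ge\delta/3$. If also $\delta>0$, every family with budget $H$ admits an $f_0\in\F$ with $r(f_0)\ge\delta/3$, and Theorem~\ref{t:reverse} gives
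\begin{equation}\label{e:consequence}
\E_{f_0}\hat\Pi(\|f-f_0\|\le\eta\delta)\le12\eta+e^{-n\delta^2/144},\qquad
\E_{f_0}\|\bar f-f_0\|^2\ge\delta^2/50 .
\end{equation}

\section{Examples}\label{s:ex}

We now compute the widths, and hence the optimal rates, for generalised additive models and Besov bodies. Constants in $\lesssim$ and $\asymp$ may depend on the class, but not on $n$, $m$, $H$ or the priors.

\subsection{Generalised additive models}

Write $\alpha=k+\varrho$ with $k\ge0$ an integer and $\varrho\in(0,1]$. The $C^\alpha$ norm is the maximum of the supremum norms of the derivatives of order $0,\dots,k$ and the $\varrho$-H\"older constant of the $k$th derivative. For $d\ge2$ and $\alpha,\beta>0$, let $\G=\G^{\alpha,\beta}$ consist of the functions \eqref{e:gam} with
\[
\|h\|_{C^\beta(\mathbb R)}\le1,\qquad\max_{\nu\le d}\|g_\nu\|_{C^\alpha[0,1]}\le1 .
\]
The class of \citet{giordano2022} is $\G^{1,1}$. Throughout we put $\gamma=\beta(\alpha\wedge1)$.

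\subsubsection{Smoothness at most one -- the full trade-off}

\begin{corollary}\label{c:gam}
Let $\alpha,\beta\in(0,1]$. Then $W_m(\G,H)\asymp(H+m^{1/d})^{-\gamma}$ for all $m\ge1$ and $H\ge0$. For large $n$, uniformly in $H\ge0$,
\[
R_n(\G,H)\asymp\eps_n(H):=\max\Big\{n^{-\frac{\gamma}{2\gamma+1}},\ \min\big\{n^{-\frac\gamma{2\gamma+d}},\,H^{-\gamma}\big\}\Big\}.
\]
Furthermore, there is $c_0>0$ with the following property. For any sequence of families with budgets $H_n\le c_0n^{1/(2\gamma+1)}$ there are $f_0=f_{0,n}\in\G$ such that
\[
\E_{f_0}\hat\Pi\big(\|f-f_0\|\le\eta_n\eps_n(H_n)\big)\to0,\qquad\E_{f_0}\|\bar f-f_0\|^2\gtrsim\eps_n(H_n)^2,
\]
for all tuned posteriors, all $\eta_n\to0$ and all hyper-priors.
\end{corollary}

The proof is in Section~\ref{p:gam}. For $\alpha=\beta=1$ and $H=0$, the corollary shows that the best rate of any GP prior on $\G^{1,1}$ is $n^{-1/(2+d)}$. This is also the minimax rate over \emph{all} Lipschitz functions of $d$ variables. So in the worst case a GP gains nothing from the additive structure, and the same is true of a family of $\exp(n^{1/(2+d)})$ GPs, however it is tuned.

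The upper bound is attained by ELBO maximisation, but the family used depends on $\gamma$ and is exponentially large when $H$ is large. It shows that the lower bound is sharp, and is not meant as an algorithm.

\subsubsection{Arbitrary smoothness -- few hyperparameters}

Define
\[
s=\min\{\alpha,\gamma/d\},\qquad s^*=\min\{\beta,\alpha(\beta\wedge1)\}.
\]
The benchmark for $\G$ is $n^{-s^*/(2s^*+1)}$; compare \citet{schmidt2020}. By Lemma~\ref{l:approx}(a) and Theorem~\ref{t:width}, this rate is attained with budget $n^{1/(2s^*+1)}$.

\begin{corollary}\label{c:smooth}
Let $\alpha,\beta>0$ and $H_n\le n^{o(1)}$. Then $R_n(\G,H_n)=n^{-s/(2s+1)+o(1)}$.
\end{corollary}

The proof is in Section~\ref{p:smooth}. If $\beta<d(\alpha\vee1)$, then $s=\gamma/d<s^*$, and tuned GPs with such budgets lose a power of $n$. If $\beta\ge d(\alpha\vee1)$, then $s=s^*=\alpha$, and a single GP attains the minimax exponent. When $\alpha>1$ or $\beta>1$ we have not determined the exact rate for budgets growing like a power of $n$.

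\subsubsection{Regression with continuous hyperparameters}\label{s:reg}

Now suppose that we observe
\[
y_i=f_0(x_i)+\sigma_i\xi_i,\qquad i=1,\dots,n,
\]
with $\xi_i$ independent standard normal and $\sigma_i=\sigma(x_i)\in[\sigma_-,\sigma_+]\subset(0,\infty)$. The design $x=(x_1,\dots,x_n)$ in $[0,1]^d$ is arbitrary. It may be fixed, or random and independent of the noise with a law that does not depend on $f_0$.

A \emph{linear smoother} is an estimator $\sum_iy_i\varphi_i$ in which the functions $\varphi_i\in L^2$ depend only on the design. An example is the GP posterior mean
\[
\hat f_k=k(\,\cdot\,,x)\big(k(x,x)+\Sigma\big)^{-1}y,
\]
where $k$ is a covariance kernel and the working noise covariance $\Sigma\succeq\sigma_-^2I$ depends only on the design. Tuning a scalar multiple of $\Sigma$ has the same effect on $\hat f_k$ as rescaling $k$. The means of sparse variational posteriors with population or sample spectral features are linear smoothers too.

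\begin{theorem}\label{t:reg}
Let $\alpha,\beta\in(0,1]$ and $q\ge0$. There are $c_0,c>0$ such that the following holds for large $n$, all $1\le H\le c_0n^{1/(2\gamma+1)}$, and
\[
\eps=\min\{n^{-\gamma/(2\gamma+d)},H^{-\gamma}\}.
\]
\begin{enumerate}[label=(\roman*)]
\item For any collection of at most $e^H$ linear smoothers $\hat f_\lambda$ there is $f_0\in\G$ with
\[
\PP_{f_0}\big(\min\nolimits_\lambda\|\hat f_\lambda-f_0\|\le c\eps\big)\le2e^{-H}.
\]
\item Let $\mathcal K$ be a set of measurable covariance kernels bounded by $n^q$. Suppose it is covered by at most $e^H$ supremum-norm balls of radius $n^{-q-4}$ with centres in $\mathcal K$. Then there is $f_0\in\G$ with
\[
\PP_{f_0}\big(\inf\nolimits_{k\in\mathcal K}\|\hat f_k-f_0\|\le c\eps\big)\le2e^{-H}+(1+\sigma_+^2)/n .
\]
\item Let $(\hat f_\lambda)$ be any measurable family of linear smoothers, $\pi$ a fixed distribution on $\lambda$, and $\hat\pi$ a data-dependent one with $\sup_{f_0\in\G}\E_{f_0}\KL(\hat\pi\|\pi)\le H_0$. Then there is $f_0\in\G$ with
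\[
\E_{f_0}\hat\pi\big(\lambda:\|\hat f_\lambda-f_0\|\le c\eps\big)\le(H_0+1)/H .
\]
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{p:reg}. Each part implies a lower bound on posterior contraction. Indeed, consider a data-dependent mixture of Gaussian measures with these means, mixed by $\hat\pi$ in case (iii). By Lemma~\ref{l:ball}, its expected mass on $\{\|f-f_0\|\le\eta\eps\}$ is at most $2\eta/c$ plus the displayed bound. If the design density is bounded away from zero, the same holds for the $L^2$ norm it defines, with a different $c$. Part (i) with one smoother and $H$ a large constant therefore proves the conjecture of \citet{giordano2022}, with the stronger rate $n^{-1/(2+d)}$.

Part (ii) applies to kernels with $D$ real hyperparameters, provided that the hyperparameters, the kernels and the Lipschitz constant of $\lambda\mapsto k_\lambda$ are bounded by powers of $n$. One can then take $H\asymp D\log n$. This includes deep kernel learning with a Lipschitz base kernel and a network of fixed depth with Lipschitz activation and polynomially bounded weights. On $\G^{1,1}$, no such method improves on $n^{-1/(2+d)}$ unless $D\gtrsim n^{1/(2+d)}/\log n$.

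Part (iii) applies to any conditionally Gaussian prior. For a deep GP with Gaussian output layer, $\lambda$ stands for the hidden layers. Suppose the posterior contracts uniformly over $\G^{1,1}$ at a rate $\eps_n$ with $n^{-1/3}\lesssim\eps_n=o(n^{-1/(2+d)})$. Then the worst-case expected Kullback-Leibler divergence from the hyper-posterior to the hyper-prior cannot be $o(1/\eps_n)$.

The term $n^{-\gamma/(2\gamma+d)}$ is sharp for i.i.d.\ design with density bounded below and $\sigma\equiv1$. To see this, put independent standard normal heights on $\ell^d$ congruent cubes. On a cube containing $N$ design points the posterior mean squared error is $O(\ell^{-2\gamma}+(N+1)^{-1})$, and $\E(N+1)^{-1}\lesssim\ell^d/n$. Now take $\ell\asymp n^{1/(2\gamma+d)}$. Sharpness of the term $H^{-\gamma}$, and the bound for the hierarchical posterior mean, are proved only in the white noise model.

\subsection{Besov bodies}

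Finally we return to white noise, with $d=1$. Index an orthonormal basis as $\psi_{jk}$ with $j\ge0$ and $1\le k\le2^j$, and let $f_j=(\ip{f,\psi_{jk}})_k$. For $1\le p<2$ put $\tau=1/p-1/2$. For $\bar s=s-\tau>0$, where $s$ now denotes the Besov smoothness, define
\[
\mathcal B=\{f:\|f_j\|_{\ell^p}\le2^{-j\bar s}\text{ for all }j\}.
\]
For a regular wavelet basis this is a Besov body $B^s_{p,\infty}$.

\begin{corollary}\label{c:besov}
For $1\le H\le m$ we have $W_m(\mathcal B,H)\asymp m^{-\bar s}H^{-\tau}$. For large $n$, uniformly in $H\ge1$,
\[
R_n(\mathcal B,H)\asymp\max\Big\{n^{-\frac s{2s+1}},\ n^{-\frac{\bar s}{2\bar s+1}}H^{-\frac\tau{2\bar s+1}}\Big\}.
\]
\end{corollary}

The proof is in Section~\ref{p:besov}. For bounded $H$ this is the linear minimax rate, in line with \citet{agapiou2024}. In contrast to Corollary~\ref{c:gam}, the rate improves as soon as $H$ grows. Still, the minimax rate needs $H\gtrsim n^{1/(2s+1)}$, and a family of polynomial size gains at most a power of $\log n$.

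\appendix

\section{Proofs of the general theorems}

Throughout this section $\theta=\sqrt nf_0$ and $X=\sqrt nY=\theta+\xi$.

\subsection{Proof of Theorem~\ref{t:reverse}}\label{p:reverse}

Put $b_\lambda=(A_\lambda-I)\theta$ and $e_\lambda=\sqrt n(\hat f_\lambda-f_0)=b_\lambda+A_\lambda\xi$. Then
\[
\rho_\lambda:=\E\|e_\lambda\|^2=\|b_\lambda\|^2+\tr A_\lambda^2\ge nr^2 .
\]
By Jensen's inequality, any integrable random variables $U_\lambda$ satisfy
\begin{equation}\label{e:softmin}
\E\min_\lambda U_\lambda\ge-2\log\sum_\lambda\E e^{-U_\lambda/2}.
\end{equation}

\paragraph{Part (i).}
In an eigenbasis of $A_\lambda$, the coordinates of $e_\lambda$ are independent $\mathcal N(b_j,a_j^2)$ variables with $0\le a_j\le1$. Since $\log(1+a_j^2)\ge a_j^2/2$,
\[
\E e^{-\|e_\lambda\|^2/2}=\prod_j(1+a_j^2)^{-1/2}\exp\Big(-\frac{b_j^2}{2(1+a_j^2)}\Big)\le e^{-\rho_\lambda/4}\le e^{-nr^2/4}.
\]
We have $n\int\|f-f_0\|^2d\hat\Pi\ge\min_\lambda\|e_\lambda\|^2$, so the first claim follows from \eqref{e:softmin}. Markov's inequality and a union bound give
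\[
\PP\big(\min\nolimits_\lambda\|e_\lambda\|^2\le nr^2/4\big)\le e^{H-nr^2/8}.
\]
Outside this event every $\hat f_\lambda$ is at distance more than $r/2$ from $f_0$. Lemma~\ref{l:ball} then yields $Q_\lambda(\|f-f_0\|\le\eta r)\le4\eta$ for all $\lambda$, which proves the second claim.

\paragraph{Part (ii).}
The posterior weights are
\[
w_\lambda\propto\pi(\lambda)\det(I+nK_\lambda)^{-1/2}\exp(\ip{A_\lambda X,X}/2).
\]
Let $\bar e=\sum_\lambda w_\lambda e_\lambda=\sqrt n(\bar f-f_0)$. In a fixed orthonormal basis, $\partial w_\lambda/\partial\xi_j=w_\lambda(e_{\lambda,j}-\bar e_j)$. Gaussian integration by parts in $\xi_j$ gives
\[
\E[w_\lambda e_{\lambda,j}\xi_j]=\E\big[w_\lambda(A_\lambda)_{jj}+w_\lambda e_{\lambda,j}(e_{\lambda,j}-\bar e_j)\big].
\]
We sum over $j$ and $\lambda$. This is allowed because $0\le w_\lambda\le1$, $\E\|e_\lambda\|^2<\infty$, and $\sum_je_{\lambda,j}\xi_j$ converges in mean square to $\ip{e_\lambda,\xi}$, as $A_\lambda$ is of trace class. The result is
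\[
\E\|\bar e\|^2=\E\sum_\lambda w_\lambda U_\lambda\ge\E\min_\lambda U_\lambda,\qquad U_\lambda=\|e_\lambda\|^2-\ip{e_\lambda,\xi}+\tr A_\lambda .
\]
In an eigenbasis of $A_\lambda$,
\[
-\tfrac12(U_\lambda-\rho_\lambda)=\sum_j\big\{u_j(\xi_j^2-1)+v_j\xi_j\big\},\qquad u_j=\tfrac12a_j(1-a_j),\quad v_j=\tfrac12(1-2a_j)b_j .
\]
Here $0\le u_j\le1/8$, $u_j^2\le a_j^2/4$ and $v_j^2\le b_j^2/4$. Therefore
\[
\log\E e^{u_j(\xi_j^2-1)+v_j\xi_j}=-u_j-\tfrac12\log(1-2u_j)+\frac{v_j^2}{2(1-2u_j)}\le\frac{u_j^2+v_j^2/2}{1-2u_j}\le\frac{a_j^2+b_j^2}3 .
\]
By independence and Fatou's lemma, $\E e^{-U_\lambda/2}\le e^{-\rho_\lambda/6}\le e^{-nr^2/6}$. Now apply \eqref{e:softmin}. \qed

\subsection{Proof of Theorem~\ref{t:elbo}}\label{p:elbo}

Write $\vartheta=\sqrt nf$. Under $\Pi_\mu$ it has law $\mathcal N(0,nP_\mu)$, where $P_\mu$ is the projection onto $V_\mu$. Define
\[
Z_\mu=\int e^{\ip{\vartheta-\theta,\xi}-\|\vartheta-\theta\|^2/2}\,d\Pi_\mu,\qquad
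Z_\mu^+=\int e^{\ip{\vartheta-\theta,\xi}-\|\vartheta-\theta\|^2/4}\,d\Pi_\mu .
\]
As in \citet{zhang2020}, the Donsker-Varadhan inequality gives
\[
\frac n4\int\|f-f_0\|^2d\tilde\Pi\le\KL(\tilde\Pi\|\Pi(\,\cdot\,|Y))+\log\frac{\sum_\mu Z_\mu^+}{\sum_\mu Z_\mu}.
\]
Next we use the step of \citet{nieman2025} that passes from the mixture to one component. We have $\Pi(\,\cdot\,|Y)\ge\pi(\lambda|Y)\Pi_\lambda(\,\cdot\,|Y)$ with $\pi(\lambda|Y)=Z_\lambda/\sum_\mu Z_\mu$. Hence for every $Q\in\mathcal Q$,
\[
\KL(\tilde\Pi\|\Pi(\,\cdot\,|Y))\le\KL(Q\|\Pi(\,\cdot\,|Y))\le\KL(Q\|\Pi_\lambda(\,\cdot\,|Y))+\log\frac{\sum_\mu Z_\mu}{Z_\lambda}.
\]
The total evidence cancels, leaving
\begin{equation}\label{e:dv}
\frac n4\,\E\int\|f-f_0\|^2d\tilde\Pi\le\Delta_\lambda+\E\log\sum_\mu Z_\mu^+-\E\log Z_\lambda .
\end{equation}
For the hierarchical posterior the divergence in the first display is zero and $\sum_\mu Z_\mu\ge Z_\lambda$. So \eqref{e:dv} holds for it with $\Delta_\lambda=0$.

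Let $z=(I-P_\mu)\theta$. The prior density of $\vartheta$ on $V_\mu$ is at most $(2\pi n)^{-m/2}$, so a Gaussian integral gives
\[
Z_\mu^+\le(2/n)^{m/2}\exp\big(\|P_\mu\xi\|^2-\ip{z,\xi}-\|z\|^2/4\big).
\]
Since $P_\mu\xi$ and $\ip{z,\xi}$ are independent, $\E(Z_\mu^+)^{1/4}\le(2/n)^{m/8}2^{m/2}e^{-\|z\|^2/32}$. Consequently
\[
\E\log\sum_\mu Z_\mu^+\le4\log\sum_\mu\E(Z_\mu^+)^{1/4}\le4H+\frac m2\log\frac2n+2m\log2 .
\]
Finally,
\[
-\E\log Z_\lambda=\KL\big(\mathcal N(\theta,I)\,\|\,\mathcal N(0,I+nP_\lambda)\big)\le\frac m2\log(2n)+\frac n2\dist(f_0,V_\lambda)^2+\frac12\|f_0\|^2 .
\]
The terms in $\log n$ cancel because all subspaces have the same dimension. Substitute in \eqref{e:dv} and use $12\log2\le9$. \qed

\subsection{Proof of Theorem~\ref{t:width}}\label{p:width}

Consider a family with budget $H$. If $A_\lambda$ has more than $m$ eigenvalues above $1/2$, then the risk of $\hat f_\lambda$ is at least $n^{-1}\tr A_\lambda^2\ge m/(4n)$, and we set $V_\lambda=\{0\}$. Otherwise let $V_\lambda$ be the span of the corresponding eigenvectors. The risk is then at least
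\[
\|(I-A_\lambda)f_0\|^2\ge\tfrac14\dist(f_0,V_\lambda)^2 .
\]
Thus $r(f_0)\ge\frac12\min\{\sqrt{m/n},\min_\lambda\dist(f_0,V_\lambda)\}$. Taking the supremum over $\F$ gives the first claim, and Theorem~\ref{t:reverse}(i) gives the lower bound in \eqref{e:sandwich}.

For the upper bound, take a collection of subspaces that nearly attains $W_m(\F,H)$. Enlarge each to dimension $m$, remove duplicates, and apply Theorem~\ref{t:elbo} with $\Delta_\lambda=0$. \qed

\section{Proofs for the examples}

The lower bounds for $\G$ rest on the following construction. For $m,H\ge1$ put
\[
a(m,H)=(H+m^{1/d})^{-\gamma}H^{-\beta(\alpha-1)_+},\qquad c_d=2^{-d/2}/5 .
\]

\begin{lemma}\label{l:hard}
Let $\alpha,\beta>0$ and $m,H\ge1$. There are a number $a\asymp a(m,H)$ and a finitely-valued random element $F$ of $\G$ with $\|F\|_\infty\le a$, such that every subspace $V\subset L^2$ of dimension at most $m$ satisfies
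\[
\PP\big(\dist(F,V)<c_da\big)\le e^{-2H}.
\]
Consequently $W_m(\G,H)\gtrsim a(m,H)$.
\end{lemma}

\begin{proof}
Let $\ell_0=\lceil256dH\rceil$ and $\ell_1=\lceil(16m)^{1/d}\rceil$. If $\alpha\le1$, take $\ell=\ell_0\vee\ell_1$ and $M=1$. If $\alpha>1$, take $\ell=\ell_0$ and $M=\lceil\ell_1/\ell\rceil$. In both cases
\[
\ell\ge256dH,\qquad(\ell M)^d\ge16m,\qquad(M\ell^\alpha)^{-\beta}\asymp a(m,H).
\]
Fix a smooth $\chi\ge0$, supported in $(0,1)$ and equal to one on $[1/4,3/4]$. For $\nu\le d$ and $0\le b<\ell$, draw independently $\omega_{\nu b}$ uniform on $\{0,1\}$ and $k_{\nu b}$ uniform on $\{1,\dots,M\}$. Define the phases
\[
\phi_\nu(t)=\sum_{b=0}^{\ell-1}\chi(\ell t-b)\big\{\pi\omega_{\nu b}+4\pi k_{\nu b}(\ell t-b)\big\}.
\]
The summands have disjoint supports, so $\|\phi_\nu\|_{C^\alpha}\le\kappa:=CM\ell^\alpha$ for a constant $C\ge1$. Put
\[
a=\kappa^{-\beta}/2,\qquad g_\nu=\phi_\nu/\kappa,\qquad h(z)=a\cos(\kappa z).
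\]
Then $\|h\|_{C^\beta}\le1$, and so $F(t)=a\cos(\sum_\nu\phi_\nu(t_\nu))$ belongs to $\G$.

Let $I_b=[(b+\frac14)/\ell,(b+\frac34)/\ell]$ and $B=\bigcup_bI_b$. The functions
\[
e_{b,k}(t)=\sqrt{2\ell}\,\mathbf 1_{I_b}(t)\,e^{4\pi\mathrm ik(\ell t-b)}
\]
are orthonormal in complex $L^2[0,1]$, and
\[
u_\nu:=\sqrt2\,\mathbf 1_Be^{\mathrm i\phi_\nu}=\ell^{-1/2}\sum_b(-1)^{\omega_{\nu b}}e_{b,k_{\nu b}} .
\]
With $u=u_1\otimes\dots\otimes u_d$ we have $F\mathbf 1_{B^d}=a2^{-d/2}\re u$. Since $k_{\nu b}\ge1$, we have $\int u_\nu^2=0$. Hence $\|\re u\|^2=\frac12(\|u\|^2+\re\int u^2)=\frac12$.

Let $P$ be the projection onto the complex span of $\{v\mathbf 1_{B^d}:v\in V\}$. It has rank at most $m$ and commutes with taking real parts. Therefore
\[
\dist(F,V)\ge a2^{-d/2}\|(I-P)\re u\|\ge a2^{-d/2}\big(2^{-1/2}-\|Pu\|\big).
\]
By Lemma~\ref{l:tensor}, $\|Pu\|\le1/2$ except with probability $e^{-\ell/(128d)}\le e^{-2H}$. As $2^{-1/2}-1/2>1/5$, the first claim follows. The second follows from a union bound over $e^H$ subspaces, since $e^{-H}<1$.
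\end{proof}

\subsection{Proof of Corollary~\ref{c:gam}}\label{p:gam}

Here $\gamma=s^*=\alpha\beta$. The order of the width follows from Lemma~\ref{l:hard}, applied with $H\vee1$, and Lemma~\ref{l:approx}(a,b).

\paragraph{Upper bound.}
Since $R_n$ is non-increasing in $H$, we may assume $H\le n^{1/(2\gamma+1)}$. If $H\le n^{1/(2\gamma+d)}$, apply \eqref{e:sandwich} with budget $0$ and $m=\lceil n^{d/(2\gamma+d)}\rceil$. Otherwise apply it with $m=1$, which gives $R_n^2\lesssim H^{-2\gamma}+H/n\lesssim H^{-2\gamma}$.

\paragraph{Lower bound.}
First let $H\le c_0n^{1/(2\gamma+1)}$, where $c_0\le1$. Put
\begin{equation}\label{e:choice}
\ell=\max\{H,n^{1/(2\gamma+d)}\},\qquad m=\lceil\ell^d\rceil,
\end{equation}
so that $\eps_n(H)=\ell^{-\gamma}$. Then $W_m(\G,H)\asymp\ell^{-\gamma}$ and $m/n\ge\ell^{-2\gamma}$, whence $\delta\asymp\ell^{-\gamma}$. Because $d\ge2$, for large $n$ we also have $\ell\le c_0n^{1/(2\gamma+1)}$. Thus
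\begin{equation}\label{e:budget}
H\le\ell\le c_0^{2\gamma+1}n\ell^{-2\gamma}.
\end{equation}
For small $c_0$ this gives \eqref{e:small}, and $n\delta^2\gtrsim\ell\to\infty$. So $R_n\ge\delta/3$, and \eqref{e:consequence} yields the last assertion of the corollary.

For larger $H$ we have $\eps_n(H)\asymp n^{-\gamma/(2\gamma+1)}$, and a minimax lower bound suffices. Take $\ell=\lceil n^{1/(2\gamma+1)}\rceil$, $h(z)=(|z|\wedge1)^\beta$, $g_2=\dots=g_d=0$ and $g_1(t)=c\ell^{-\alpha}\sum_b\omega_b\chi(\ell t-b)$ with $c$ small. This shows that $\G$ contains the hypercube
\[
\Big\{c^\beta\ell^{-\gamma}\sum_b\omega_b\chi(\ell t_1-b)^\beta:\ \omega\in\{0,1\}^\ell\Big\}.
\]
Its $\ell$ edges are orthogonal, with squared length of order $1/n$. By Assouad's lemma \citep[Chapter~2]{tsybakov2009}, the squared minimax risk is at least of order $\ell/n$. \qed

\subsection{Proof of Corollary~\ref{c:smooth}}\label{p:smooth}

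For $s'<s$, Lemma~\ref{l:approx}(c) and \eqref{e:sandwich} with $m=\lceil n^{1/(2s'+1)}\rceil$ give $R_n(\G,0)\lesssim n^{-s'/(2s'+1)}$. This proves the upper bound.

For the lower bound take $m=\lceil n^{d/(2\gamma+d)}\rceil$. Lemma~\ref{l:hard} gives $\delta\ge n^{-\gamma/(2\gamma+d)-o(1)}$. Hence \eqref{e:small} holds for large $n$, and $R_n\ge\delta/3$. Furthermore, taking $h$ linear on $[-1,1]$ shows that $\G$ contains a $C^\alpha$ ball of functions of $t_1$ alone. Its minimax rate is $n^{-\alpha/(2\alpha+1)}$, by the hypercube argument above. The larger of these two lower bounds is $n^{-s/(2s+1)-o(1)}$. \qed

\subsection{Proof of Theorem~\ref{t:reg}}\label{p:reg}

Take $\ell$ and $m$ as in \eqref{e:choice}, so that $\eps=\ell^{-\gamma}$ and $m\ge n\eps^2$. Let $F$ be as in Lemma~\ref{l:hard}, so that $a\asymp\eps$. Draw $F$ independently of design and noise, and generate the data with $f_0=F$. We claim that there is $c_1>0$ such that every linear smoother $\hat f=\sum_iy_i\varphi_i$ satisfies
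\begin{equation}\label{e:single}
\PP\big(\|\hat f-F\|\le c_1\eps\big)\le2e^{-2H}.
\end{equation}

\paragraph{One smoother.}
Condition on the design and define $T:\mathbb R^n\to L^2$ by $Tz=\sum_i\sigma_iz_i\varphi_i$. Then
\[
\hat f-F=b+T\xi,\qquad b=Tz_F-F,\qquad z_F=(F(x_i)/\sigma_i)_{i\le n},
\]
and the Euclidean norm of $z_F$ is at most $a\sqrt n/\sigma_-$. Let $\tau_n=c_d\sigma_-/(2\sqrt n)$. Let $V$ be the span of the left singular vectors of $T$ with singular value above $\tau_n$. This space does not depend on $F$.

Suppose first that $\dim V>m$, and condition also on $F$. Projecting on $m$ of these singular vectors gives $\|b+T\xi\|^2\ge\tau_n^2\sum_{j\le m}N_j^2$, where the $N_j$ are independent normal variables with unit variance. Whatever their means, $\E e^{-N_j^2/2}\le2^{-1/2}$. So
\[
\PP\big(\|\hat f-F\|\le\tau_n\sqrt m/2\big)\le e^{m/8}2^{-m/2}\le e^{-m/5}.
\]

Suppose next that $\dim V\le m$. Except with probability $e^{-2H}$ we have $\dist(F,V)\ge c_da$. Fix such an $F$. With $P$ the projection onto $V$, the operator $(I-P)T$ has norm at most $\tau_n$. Hence
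\[
\rho:=\|(I-P)b\|\ge c_da-\tau_na\sqrt n/\sigma_-=c_da/2 .
\]
The component of $b+T\xi$ along $(I-P)b$ is normal with mean $\rho$ and variance at most $\tau_n^2$. Therefore
\[
\PP\big(\|\hat f-F\|\le c_da/4\big)\le e^{-\rho^2/(8\tau_n^2)}\le e^{-na^2/(8\sigma_-^2)}.
\]

Both radii, $\tau_n\sqrt m/2$ and $c_da/4$, are at least a constant times $\eps$. Both exponents, $m/5$ and $na^2/(8\sigma_-^2)$, are at least a constant times $n\eps^2$. By \eqref{e:budget} they exceed $2H$ if $c_0$ is small. This proves \eqref{e:single}.

\paragraph{Completion of the argument.}
Put $c=c_1/2$. For (i), apply a union bound to \eqref{e:single}, and choose a value $f_0$ of $F$ at which the conditional probability is at most its average.

For (ii), apply the same argument, with radius $c_1\eps$, to the centres of the cover. If $k,k'\in\mathcal K$ and $\|k-k'\|_\infty\le\eta=n^{-q-4}$, then the two kernel matrices differ by at most $n\eta$ in operator norm. The resolvent identity gives
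\[
\|\hat f_k-\hat f_{k'}\|_\infty\le\big(\sqrt n\,\eta\,\sigma_-^{-2}+n^{q+3/2}\eta\,\sigma_-^{-4}\big)|y|\lesssim n^{-5/2}|y|,
\]
where $|y|$ is the Euclidean norm. By Markov's inequality, $|y|\le n$ except with probability $(1+\sigma_+^2)/n$. On that event the difference is $O(n^{-3/2})$, which is less than $c\eps$ for large $n$.

For (iii), let $\PP_1$ be the joint law of $(F,x,y,\lambda)$ when $\lambda$ is drawn from $\hat\pi$. Let $\PP_0$ be the joint law when $\lambda$ is drawn from $\pi$, independently of everything else. Then $\KL(\PP_1\|\PP_0)\le H_0$. The event $E=\{\|\hat f_\lambda-F\|\le c\eps\}$ has $\PP_0(E)\le2e^{-2H}\le e^{-H}$, by \eqref{e:single} and Fubini's theorem. The data processing inequality gives
\[
H_0\ge\PP_1(E)\log\frac1{\PP_0(E)}-\log2\ge H\,\PP_1(E)-1 .
\]
Choose a value of $F$ as in (i). \qed

\subsection{Proof of Corollary~\ref{c:besov}}\label{p:besov}

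\paragraph{Lower bound for the width.}
Let $\ell$ be the smallest power of two with $\ell\ge256H$. Let $M\ge1$ be the smallest power of two with $\ell M\ge16m$. Then $2^j:=\ell M\asymp m$, because $H\le m$. Arrange the basis functions of level $j$ in $\ell$ groups of size $M$, and let $u$ be the random unit vector of Lemma~\ref{l:tensor} with $d=1$.

The function $F=2^{-j\bar s}\ell^{-\tau}u$ has $\ell$ non-zero coefficients of modulus $2^{-j\bar s}\ell^{-1/p}$, so it lies in $\mathcal B$. Its distance to a given subspace of dimension at most $m$ is at least $\|F\|/2$, except with probability $e^{-2H}$. A union bound gives $W_m(\mathcal B,H)\gtrsim m^{-\bar s}H^{-\tau}$.

\paragraph{Upper bound for the width.}
For bounded $H$, the span of the first $m$ basis functions has error $O(m^{-\bar s})$. For larger $H$ it suffices, after changing $m$ and $H$ by constant factors, to treat powers of two $H\le m=2^J$ and to use $e^{O(H)}$ subspaces of dimension $O(m)$.

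Put $\vartheta=\bar s/(2\tau)$ and $k_t=\lfloor H2^{-\vartheta t}\rfloor$. Keep all levels below $J$. For $t\ge0$, split level $J+t$ into $2^tH$ blocks of size $m/H$, and keep $k_t$ of the blocks. The dimension is at most $m+\sum_tk_tm/H\lesssim m$. The logarithm of the number of choices is at most
\[
\sum_{t:\,k_t\ge1}k_t\log\frac{e2^tH}{k_t}\lesssim H\sum_{t\ge0}2^{-\vartheta t}(t+1)\lesssim H .
\]
Given $f\in\mathcal B$, choose blocks containing the $k_t$ largest coefficients at level $J+t$. Every other coefficient is at most $(k_t+1)^{-1/p}\|f_{J+t}\|_{\ell^p}$ in modulus. The discarded part of this level therefore has norm at most
\[
(k_t+1)^{-\tau}2^{-(J+t)\bar s}\le m^{-\bar s}H^{-\tau}2^{-t\bar s/2},
\]
and these bounds are summable in $t$.

\paragraph{The rate.}
For $H\le n^{1/(2s+1)}$ take $m=\lceil(nH^{-2\tau})^{1/(2\bar s+1)}\rceil$. Then $m\ge H$ and $W_m(\mathcal B,H)^2\asymp m/n$, so \eqref{e:sandwich} gives the upper bound. It extends to larger $H$ by monotonicity.

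If $H\le c_0n^{1/(2s+1)}$ with $c_0$ small, then $H/m$ is small, so \eqref{e:small} holds and the lower bound follows. For larger $H$ we use the minimax bound $n^{-s/(2s+1)}$. It follows from Assouad's lemma, since $\mathcal B$ contains the hypercube of side $2^{-j(s+1/2)}$ at the level $2^j\asymp n^{1/(2s+1)}$. \qed

\section{Technical lemmas}

\begin{lemma}\label{l:ball}
Let $Q$ be a Gaussian measure on $L^2$ whose mean is at distance $\rho>0$ from $f_0$. Then $Q(\|f-f_0\|\le t)\le2t/\rho$ for all $t\ge0$.
\end{lemma}

\begin{proof}
We may assume $t<\rho/2$. The component of $f-f_0$ in the direction of its mean has law $\mathcal N(\rho,v^2)$. If $v=0$, the probability is zero. Otherwise its density on $[-t,t]$ is at most
\[
\frac{e^{-\rho^2/(8v^2)}}{v\sqrt{2\pi}}\le\frac2{\rho\sqrt{2\pi e}}\le\frac1\rho .\qedhere
\]
\end{proof}

The next proof uses Theorem~6.7 of \citet{boucheron2013}, which reads as follows. Let $S$ be a function of independent variables, and let $S_i$ be its infimum over the $i$th variable. If $\sum_i(S-S_i)^2\le v$ almost surely, then $\PP(S>\E S+t)\le e^{-t^2/(2v)}$ for all $t>0$.

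\begin{lemma}\label{l:tensor}
Let $e_{b,k}$, $0\le b<\ell$, $1\le k\le M$, be orthonormal in a real or complex Hilbert space $\mathbb H$. For $\nu=1,\dots,d$ let
\[
u_\nu=\ell^{-1/2}\sum_b\zeta_{\nu b}\,e_{b,k_{\nu b}},
\]
where the $\zeta_{\nu b}$ are uniform signs, the $k_{\nu b}$ are uniform on $\{1,\dots,M\}$, and all are independent. Let $u=u_1\otimes\dots\otimes u_d$. Every orthogonal projection $P$ on $\mathbb H^{\otimes d}$ of rank at most $(\ell M)^d/16$ satisfies
\[
\PP(\|Pu\|>1/2)\le e^{-\ell/(128d)}.
\]
\end{lemma}

\begin{proof}
The coefficients of $u_\nu$ in the system $(e_{b,k})$ are uncorrelated, with second moment $(\ell M)^{-1}$. By independence, those of $u$ in the product system are uncorrelated, with second moment $(\ell M)^{-d}$. Hence $\E|\ip{u,z}|^2\le(\ell M)^{-d}$ for every unit vector $z$. Summing over an orthonormal basis of the range of $P$ shows that $S=\|Pu\|$ satisfies $\E S\le1/4$.

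We view $S$ as a function of the $d\ell$ independent pairs $(\zeta_{\nu b},k_{\nu b})$. Fix their values, and take $z$ in the range of $P$ with $\|z\|\le1$ and $S=\re\ip{u,z}$. Each $u_\nu$ is a unit vector. So there is $z_\nu\in\mathbb H$ with $\|z_\nu\|\le1$ and
\[
\ip{u_1\otimes\dots\otimes u_{\nu-1}\otimes v\otimes u_{\nu+1}\otimes\dots\otimes u_d,\,z}=\ip{v,z_\nu}\quad\text{for all }v\in\mathbb H .
\]
Let $z_{\nu b}$ be the projection of $z_\nu$ onto $\mathbb H_b=\operatorname{span}\{e_{b,k}:k\le M\}$. Changing the pair $(\nu,b)$ changes $u_\nu$ by an element of $\mathbb H_b$ of norm at most $2\ell^{-1/2}$. The new tensor $u'$ satisfies $\|Pu'\|\ge\re\ip{u',z}$, and so
\[
0\le S-S_{\nu b}\le2\ell^{-1/2}\|z_{\nu b}\|.
\]
The spaces $\mathbb H_b$ are mutually orthogonal, whence $\sum_{\nu,b}(S-S_{\nu b})^2\le4d/\ell$. Apply the quoted inequality with $t=1/4$.
\end{proof}

\begin{lemma}\label{l:approx}
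Let $\alpha,\beta>0$, $s=\min\{\alpha,\gamma/d\}$ and $s^*=\min\{\beta,\alpha(\beta\wedge1)\}$.
\begin{enumerate}[label=(\alph*)]
\item $W_1(\G,H)\lesssim H^{-s^*}$ for $H\ge1$.
\item If $\alpha,\beta\le1$, then $W_m(\G,0)\lesssim m^{-\gamma/d}$.
\item For every $0<s'<s$, $W_m(\G,0)\lesssim m^{-s'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The unit ball of $C^\alpha$ on a compact interval has an $\eta$-net in the supremum norm of log-cardinality $O(\eta^{-1/\alpha})$ \citep{kolmogorov1961}. Approximate $h$ on $[-d,d]$ within $\eta$, and each $g_\nu$ within $\eta^{1/(\beta\wedge1)}$. Since $|h(z)-h(z')|\le|z-z'|^{\beta\wedge1}$, this gives a $(d+1)\eta$-net of $\G$ of log-cardinality $O(\eta^{-1/s^*})$. Take the lines spanned by its elements.

(b) Every $f\in\G$ satisfies $|f(t)-f(t')|\le d\,|t-t'|_\infty^\gamma$. Use the functions that are constant on each of $\lfloor m^{1/d}\rfloor^d$ congruent cubes.

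(c) We use the sparse grid construction of \citet{smolyak1963}. Fix $s''\in(s',s)$. Let $\mathcal I_j$ be piecewise Lagrange interpolation of degree $\lceil\alpha\rceil$, at equispaced nodes, on the $2^j$ dyadic subintervals of $[0,1]$. Put $\mathcal I_{-1}=0$ and $D_j=\mathcal I_j-\mathcal I_{j-1}$. Then $D_j$ has rank $O(2^j)$, and by Taylor's theorem
\begin{equation}\label{e:interp}
\|D_ju\|_\infty\lesssim\min\{\|u\|_\infty,\ 2^{-j\alpha}\|u\|_{C^\alpha}\}.
\end{equation}

Let $\mathcal E_l$ be the space of bounded functions on $\mathbb R$ with spectrum in $[-2^{l+1},2^{l+1}]$. The Littlewood-Paley decomposition gives $h=\sum_{l\ge0}h_l$ with $h_l\in\mathcal E_l$ and $\|h_l\|_\infty\lesssim2^{-l\beta}$ \citep[Chapter~2]{triebel1983}. Every $v\in\mathcal E_l$ satisfies Bernstein's inequality $\|v^{(i)}\|_\infty\le2^{(l+1)i}\|v\|_\infty$.

Put $\kappa_l=2^{l/(\alpha\wedge1)}$, so that $2^{-l\beta}=\kappa_l^{-\gamma}$. We claim that for $v\in\mathcal E_l$, $z\in\mathbb R$ and $\|g\|_{C^\alpha}\le1$,
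\begin{equation}\label{e:chain}
\|v(z+g(\cdot))\|_{C^\alpha}\lesssim\kappa_l^\alpha\|v\|_\infty .
\end{equation}
For $\alpha\le1$ this is the bound on $v'$. For $\alpha=k+\varrho>1$, the derivatives of order $1,\dots,k$ are sums of terms $v^{(i)}(z+g)$, $i\le k$, times factors bounded in $C^\varrho$. The function $v^{(i)}(z+g)$ has supremum $O(2^{li}\|v\|_\infty)$ and Lipschitz constant $O(2^{l(i+1)}\|v\|_\infty)$. Its $C^\varrho$ norm is therefore $O(2^{l(i+\varrho)}\|v\|_\infty)$, which proves \eqref{e:chain}.

Fix $t\in[0,1]^d$ and $j=(j_1,\dots,j_d)$, and define
\[
(T_\nu v)(z)=D_{j_\nu}\big[v(z+g_\nu(\cdot))\big](t_\nu).
\]
This is a finite linear combination of translates of $v$, so $T_\nu$ maps $\mathcal E_l$ into itself. By \eqref{e:interp} and \eqref{e:chain}, its norm there is at most a constant times
\[
\min\{1,(\kappa_l2^{-j_\nu})^\alpha\}\le(\kappa_l2^{-j_\nu})^{s''}.
\]
Writing $|j|=\sum_\nu j_\nu$ and using $ds''<\gamma$, we obtain for $f$ as in \eqref{e:gam}
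\[
\big|(D_{j_1}\otimes\dots\otimes D_{j_d})f(t)\big|=\Big|\sum_l(T_1\cdots T_dh_l)(0)\Big|\lesssim2^{-s''|j|}\sum_l\kappa_l^{ds''-\gamma}\lesssim2^{-s''|j|}.
\]
Since $f$ is continuous, it is the sum of these terms over all $j$. The terms with $|j|\le J$ lie in a fixed space of dimension $O(J^{d-1}2^J)$. The others sum to $O(J^{d-1}2^{-s''J})$ uniformly. As $s'<s''$, the claim follows.
\end{proof}

\end{document}
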